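\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newcommand{\tG}{\widetilde G}
\newcommand{\ux}{\underline x}
\newcommand{\bx}{\mathbf x}

\title{Product Returns and Detrimental Prominence\\ in General Search Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller near the top of a search list receives more orders, but each order may come back at a loss.
Li, Yu, and Zhang show that this can make the first seller the less profitable one in a duopoly with uniform tastes, vanishing return hassle, and a sufficiently large search cost.
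This paper characterizes the reversal under log-concavity, for any number of sellers, any ranking of them into tiers, and any hassle cost, with all price deviations allowed.
There is at most one active equilibrium with prices that rise along the list, and I give a necessary and sufficient condition for its existence.
The margin per order strictly rises along the list, while the total margin strictly falls.
If tastes are unbounded and hassle is small, the top position is therefore the least profitable one on a nonempty interval of return losses, at every search cost that supports active search.
With bounded tastes, a later seller may raise its price to deter orders, and the unrestricted statement is false.
In the uniform duopoly with a small search cost, no pure or mixed equilibrium has a profitable first seller that earns less than its rival.

\textbf{Keywords: }Consumer Search; Prominence; Product Returns; Log-Concavity; Equilibrium Existence

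\textbf{JEL Classification}: D43; D83; L13
\end{abstract}

\section{Introduction}

Online sellers compete for early positions because many shoppers stop before the end of the list.
When shoppers order products to try them, however, an early position also brings orders from people who have not yet seen the alternatives.
The seller pays to serve these orders whether or not they are kept.

\citet{lyz}, henceforth LYZ, show that this cost can outweigh the extra traffic.
Their main result, Proposition~5, identifies an interval of return losses on which the prominent firm earns less than its rival.
It concerns two firms, uniform tastes, and a vanishing consumer hassle cost.
Their proof that the prices form an equilibrium also requires the search cost to exceed a positive bound.
Their extensions to more firms and to small hassle costs keep uniform tastes and check only local deviations.

Two difficulties stand in the way of a general result.
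The first is the profit comparison.
With uniform tastes, a firm's margin per order is the square of its markup over salvage value, so the profit reversal follows from the price ranking.
This identity fails for other distributions.
The second is existence.
Demand in a search market need not be log-concave even when the taste density is, and returns give sellers an additional reason to make large price changes.

I study these questions in a market whose sellers are ranked into tiers.
Consumers visit the tiers in order and search randomly within each tier.
This covers the duopoly and the oligopoly of LYZ, a fully ordered list, and a list divided into pages.
The distributional assumption allows every log-concave taste density when products always match, and every nonincreasing log-concave density at any match probability.

The first contribution is to solve the pricing game.
The first-order conditions have exactly one solution with prices that rise along the list.
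This solution is an equilibrium of the full game if and only if the return loss is at most an explicit bound.
The result holds for every hassle cost, salvage value, and search cost at which search can be active.

The second contribution is the profit comparison.
A later seller earns a strictly higher margin per order and a strictly lower total margin.
Any two tiers therefore exchange places in the profit ranking at a single return loss, and this happens before the earlier tier's profit reaches zero.
With one prominent firm, the critical loss is at least the consumer's expected cost of trying one more product.
Exponential tastes attain this bound.

The third contribution is to identify what can prevent the reversal.
A later seller may raise its price so that consumers who hold a good alternative do not order.
I give primitive conditions under which this deviation never binds, so that the entire reversal interval consists of equilibria.
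Some such condition is necessary.
In LYZ's own benchmark, the reversal between two profitable firms disappears at small search costs, even if firms may randomize.

Section~\ref{sec:lit} reviews earlier work.
Section~\ref{sec:model} presents the model and the consumer's rule.
Section~\ref{sec:eq} contains the main result, Proposition~\ref{prop:main}.
Section~\ref{sec:ext} examines its limits, and Section~\ref{sec:con} concludes.
Proofs are in the appendices.

\section{Related Literature}\label{sec:lit}

The search framework comes from \citet{wolinsky} and \citet{ar}.
For uniform tastes, \citet{avz} show that a prominent firm charges less and earns more than its rivals, and \citet{zhou} studies a fully ordered list in which prices rise with position.
\citet{yueli} studies equilibrium existence for more general distributions, including the model with one prominent firm and no returns.
I have seen only excerpts of that paper.
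I do not use its results, and I claim no priority for existence or the price ranking in that case.
The pricing result here covers every ranking into tiers and includes uniqueness.

On returns, the closest paper is LYZ.
The model, the profit accounting, and the screening explanation of the reversal are theirs.
They also compute the payoff from the order-deterring deviation in the uniform duopoly and exclude it by a sufficient condition.
\citet{lwyz} study how a platform allocates return costs in a uniform duopoly with observed prices.
They show that the first firm retains a smaller share of its orders at equal prices or small costs, and they focus on markets where the first position remains more profitable.
\citet{petrikaite} and \citet{jw} connect returns to search in other settings.
In \citet{fl}, prominence can hurt because revisiting a seller is costly.

Several tools are borrowed.
The stopping rule is of the type in \citet{weitzman}.
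Treating hassle as a cost of trial follows \citet{petrikaite} and \citet{lwyz}.
The demand formula uses the capped values of \citet{armstrong} and \citet{cdk}.
The comparison of elasticities at equal prices follows the logic of \citet{avz}, and the margin comparison uses the single-crossing argument of \citet{karlin}.

\section{Model and Consumer Behavior}\label{sec:model}

\subsection{Model Setup}

There are $n$ firms in $K\geq2$ tiers, with $n_k\geq1$ firms in tier $k$.
A unit mass of risk-neutral consumers inspect the tiers in order, and the firms within a tier in uniformly random order.
I call the case $K=2$, $n_1=1$ the market with \emph{one prominent firm}.
The first inspection is free, and each later one costs $s>0$.

An inspection reveals the price and whether the product matches, which it does with probability $\alpha\in(0,1]$.
An unmatched product is worth zero.
A matched product has taste value $\varepsilon\sim F$, with support from $0$ to $\bar v\leq\infty$.
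All draws are independent.
The consumer decides whether to order before moving on, and she learns $\varepsilon$ only if she orders.
She finally keeps at most one product.
Each other order is returned for a full refund at a hassle cost $h\geq0$.
Her outside option is zero.

An order costs the firm $c$, and a returned unit has salvage value $\eta\in[0,c)$.
Write $\rho\equiv c-\eta$ for the return loss.
Throughout, $\rho$ varies through $c$, with $\eta$ fixed.
A firm with price $p$, orders $S$, and retained demand $D$ earns
\[
(p-\eta)D-\rho S.
\]
Firms simultaneously choose prices in $[0,\infty]$, where $p=\infty$ means withdrawal and yields zero.

The solution concept is Perfect Bayesian equilibrium with passive beliefs.
As in LYZ, an indifferent consumer does not inspect or order.
Unless stated otherwise, prices are pure and equal within each tier.
An equilibrium is \emph{active} if every firm receives orders.
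It is \emph{ordered} if $p_1\leq\dots\leq p_K$, so that the list shows cheaper firms first.

Let $f$ be the taste density, extended continuously to the endpoints of its support and by zero outside it.
Define
\[
\bar F\equiv1-F,\qquad \lambda\equiv f/\bar F,\qquad G\equiv1-\alpha+\alpha F,\qquad \phi(v)\equiv E[(\varepsilon-v)^+].
\]
Thus $G(v)$ is the probability that a product is unmatched or has taste value below $v$.

\begin{assumption}[Log-Concavity]\label{as:lc}
The density $f$ is positive, continuously differentiable, and log-concave on $(0,\bar v)$, and $G$ is log-concave on $(\eta,\infty)$.
\end{assumption}

A log-concave density is bounded, has a nondecreasing hazard rate, and has a log-concave distribution function; see \citet{bb} for the last two facts.
The condition on $G$ is therefore automatic if $\alpha=1$.
It also holds for every $\alpha$ if $f$ is nonincreasing, as with uniform, exponential, or half-normal tastes.

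\subsection{Consumer Behavior}

Call $x=p-h$ the \emph{net price}.
Payoffs are unchanged if the consumer pays $h$ for every order and receives the surplus $\varepsilon-x$ from the product she keeps.
Her \emph{fallback} $z\geq0$ is the largest of zero and the surpluses of the products ordered so far.
Define the cutoffs $a<B$ by
\[
\phi(a)=h+\frac s\alpha,\qquad \phi(B)=h,
\]
with $B=\bar v$ if $h=0$.
Let $x_k$ be the expected net price in tier $k$, and put $w_k\equiv a-x_k$.

\begin{proposition}[Consumer Rule]\label{prop:consumer}
Consider a firm in tier $k$, and suppose that expected prices are nondecreasing from this firm onward.
\begin{enumerate}[(i)]
\item The consumer pays to inspect the firm if and only if $z<w_k$.
\item She never orders an unmatched product. If $z<w_k$, she orders a matched product at every net price $x<x_k+B-a$.
\item If $h=0$, she orders a matched product if and only if $x+z<\bar v$.
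\end{enumerate}
\end{proposition}

This is the many-firm form of the rule in LYZ, and the case $h=0$ gives their low-hassle benchmark.
A small price increase leaves the number of orders unchanged, because the search cost is sunk when the price is seen.
Only an increase of at least $B-a$ can deter orders.

\section{Equilibrium and the Value of Prominence}\label{sec:eq}

\subsection{Demand and Pricing}

Fix expected net prices $\bx=(x_1,\dots,x_K)$ with $x_1\leq\dots\leq x_K<a$.
Put $b\equiv G(a)$ and
\[
\tG(v)\equiv\begin{cases}G(v),&v<a,\\ 1,&v\geq a.\end{cases}
\]
Consider a matched product in tier $k$ with surplus $z>0$, and suppose that every visitor orders it.
It is reached and kept if two conditions hold.
Each earlier product must offer less than $\min\{z,w_k\}$, which has probability $G(x_j+\min\{z,w_k\})$ for a product in tier $j$.
Each later product with $w_j>z$ must offer less than $z$, which gives the factor $\tG(x_j+z)$.

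After averaging over positions, the firm's own tier contributes $G(x_k+z)^{n_k-1}$ if $z<w_k$.
If $z\geq w_k$, it contributes
\[
\frac1{n_k}\sum_{i=0}^{n_k-1}b^i\equiv b^{\xi_k},\qquad \xi_k\in[0,n_k-1].
\]
It is as if $\xi_k$ firms of the same tier came earlier and the rest came later.
Set $\sigma_{kj}=n_j$ for $j<k$, $\sigma_{kk}=\xi_k$, $\tau_{kk}=n_k-1-\xi_k$, and $\tau_{kj}=n_j$ for $j>k$.
The probability of a visit is
\[
q_k=\prod_{j\leq k}G(x_j+w_k)^{\sigma_{kj}}.
\]
Conditional on a visit, a product with surplus $z$ is kept with probability
\begin{equation}\label{eq:H}
H_k(z)=\frac1{q_k}\prod_{j\leq k}G(x_j+\min\{z,w_k\})^{\sigma_{kj}}\prod_{j\geq k}\tG(x_j+z)^{\tau_{kj}},\qquad z\geq0.
\end{equation}
Setting $H_k=0$ for $z<0$ makes $H_k$ a distribution function supported in $[0,w_k]$.

At an actual net price $x$, the markup over salvage value is $m(x)\equiv x+h-\eta$.
If all matched visitors order, the retention rate and the \emph{margin per order} are
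\[
r_k(x)\equiv\int_0^\infty H_k(z)f(x+z)\,dz=\int\bar F(x+z)\,dH_k(z),
\qquad M_k(x)\equiv m(x)r_k(x),
\]
and profit is $\alpha q_k[M_k(x)-\rho]$.
Where $r_k>0$, define
\[
\Lambda_k(x;\bx)\equiv\frac{\int f(x+z)\,dH_k(z)}{r_k(x)}.
\]
The function $r_k$ is Lipschitz, and $\Lambda_k=-r_k'/r_k$ except at finitely many prices.
For $x\leq x_k$, $\Lambda_k$ is a weighted average of $\lambda$ over $[x,x+w_k]$, so
\begin{equation}\label{eq:avg}
\lambda(x)\leq\Lambda_k(x;\bx)\leq\lambda(a).
\end{equation}
The first-order conditions are
\begin{equation}\label{eq:foc}
m(x_k)\Lambda_k(x_k;\bx)=1,\qquad k=1,\dots,K.
\end{equation}

\begin{assumption}[Active Search]\label{as:active}
$(a+h-\eta)\lambda(a)>1$.
\end{assumption}

This says that a consumer with no product would inspect a firm that charges the monopoly price.
Proposition~\ref{prop:main} shows that it is necessary.
With uniform tastes on $[0,1]$ and $h=0$, it reads $\eta<2a-1$.
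Since $\lambda$ is nondecreasing, $\lambda(a)\phi(a)=\lambda(a)\int_a^\infty\bar F\leq\bar F(a)$.
Under Assumption~\ref{as:active}, therefore,
\begin{equation}\label{eq:bounds}
h+\frac s\alpha\leq\frac{\bar F(a)}{\lambda(a)},
\qquad
\eta<\ux\equiv\eta-h+\frac1{\lambda(a)}<a.
\end{equation}

\begin{proposition}[Unique Pricing Solution]\label{prop:price}
Under Assumptions~\ref{as:lc} and~\ref{as:active}, system \eqref{eq:foc} has exactly one solution with $\ux\leq x_1\leq\dots\leq x_K<a$.
The solution does not depend on $c$.
At this solution, $M_k$ is strictly increasing below $x_k$ and strictly decreasing above $x_k$ until it reaches zero.
If $\lambda$ is strictly increasing on $(0,\bar v)$, then $x_1<\dots<x_K$.
\end{proposition}

The difficulty is that $H_k$ jumps wherever the consumer stops searching a further tier.
The log-concavity argument of \citet{cn} therefore does not apply, and $\Lambda_k$ can fall as the price rises.
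Lemma~\ref{lem:key} shows that it never falls below its value at any price from $\ux$ up to the expected one.
The same lemma yields uniqueness.

From now on, $\bx$ is this solution, $p_k=x_k+h$, and $V_k\equiv M_k(x_k)$.

\subsection{Detrimental Prominence}

At the pricing solution, a firm in tier $k$ earns
\begin{equation}\label{eq:profit}
\pi_k=\alpha q_k(V_k-\rho).
\end{equation}
Thus $V_k$ is the return loss at which the firm breaks even, and $\alpha q_kV_k$ is its total margin.

\begin{proposition}[Margin Ranking]\label{prop:margin}
Under Assumptions~\ref{as:lc} and~\ref{as:active},
\[
V_1<V_2<\dots<V_K
\qquad\text{and}\qquad
q_1V_1>q_2V_2>\dots>q_KV_K.
\]
\end{proposition}

Screening alone does not give the first ranking.
A later firm meets consumers who were disappointed earlier, but it also faces cheaper rivals.
The proof shows that, if the second effect dominated at the earlier firm's price, the later firm would not choose to charge more.
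Hence a later firm that copied the earlier price would retain a larger share of its orders.

It remains to allow for deviations that deter orders.
Let $S_k(x)$ and $D_k(x)$ be the actual orders and retained demand of a tier-$k$ firm that deviates to $x$.
They are determined by the consumer's problem and do not depend on $c$.
Define
\begin{equation}\label{eq:rhohat}
\widehat\rho\equiv\inf\left\{\frac{\alpha q_kV_k-m(x)D_k(x)}{\alpha q_k-S_k(x)}:\ 1\leq k\leq K,\ S_k(x)<\alpha q_k\right\},
\end{equation}
where withdrawal contributes the value $V_k$.
For $j<k$, define
\[
\rho^\dagger_{jk}\equiv\frac{q_jV_j-q_kV_k}{q_j-q_k},
\qquad
\rho^\dagger\equiv\max_{k>1}\rho^\dagger_{1k}.
\]

\begin{proposition}[Detrimental Prominence]\label{prop:main}
Let Assumption~\ref{as:lc} hold, and take any ranking and any $h\geq0$.
\begin{enumerate}[(i)]
\item An active ordered equilibrium exists if and only if Assumption~\ref{as:active} holds and $\rho\leq\widehat\rho$.
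Its prices are those of Proposition~\ref{prop:price}, and $0<\widehat\rho\leq V_1$.
With one prominent firm, every active equilibrium is ordered.
\item In this equilibrium, for $j<k$, a firm in tier $j$ earns less than a firm in tier $k$ if and only if $\rho>\rho^\dagger_{jk}$.
Moreover, $0<\rho^\dagger_{jk}<V_j$.
\item Under Assumption~\ref{as:active}, there is an active ordered equilibrium in which the top tier is strictly the least profitable if and only if
\[
\rho\in(\rho^\dagger,\widehat\rho\,].
\]
This interval is nonempty whenever $\widehat\rho=V_1$.
In its interior, all firms earn positive profits.
\end{enumerate}
\end{proposition}

\begin{proposition}[The Full Reversal Interval]\label{prop:suff}
Under Assumptions~\ref{as:lc} and~\ref{as:active}, $\widehat\rho=V_1$ in each of the following cases.
\begin{enumerate}[(i)]
\item $t\bar F(\eta+t)\leq s/\alpha$ for all $t\geq B-a$.
If $\bar v=\infty$, this holds for all $h\in[0,\bar h]$, where $\bar h>0$ depends only on $F$ and $s/\alpha$.
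\item $h=0$, $\bar v<\infty$, and $\bar v-a\geq(\bar v-\eta)/e$.
For uniform tastes on $[0,1]$, it suffices that $1-a\geq(1-\eta)/4$.
\item $h=0$, $\bar v<\infty$, there is one prominent firm, and $(\bar v-\eta)(n-1)b^{n-2}\leq s/\alpha$.
This holds for all large $n$.
\item $h=0$, and the tie-breaking rule is changed so that consumers order every matched product offered at a finite price.
\end{enumerate}
\end{proposition}

In the uniform duopoly with $h=0$, $V_k=(p_k-\eta)^2$.
LYZ's restriction $\eta<3-4a$ implies the condition in case (ii), so their Proposition~5 is a special case.
The same restriction turns out to make their local oligopoly solution a full equilibrium for every $n$ and every $\rho\leq V_1$.
Their further restriction $\eta<1-a$ is not needed.

The size of the critical loss can be related to the consumer's own costs.
Each further trial costs her $h$, plus an expected search expense of $s/\alpha$ per match.

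\begin{corollary}[Sharp Bound on the Critical Loss]\label{cor:exp}
Let Assumptions~\ref{as:lc} and~\ref{as:active} hold.
With one prominent firm, $\rho^\dagger\geq h+s/\alpha$.
With exponential tastes and any ranking, $\rho^\dagger_{jk}=h+s/\alpha$ for all $j<k$.
\end{corollary}

With exponential tastes, the whole profit ranking thus turns over at one return loss, regardless of the number of sellers or the layout of the list.

\section{Extensions}\label{sec:ext}

One might hope that the reversal interval is nonempty for every log-concave density and every search cost that supports active search.
This section shows that the statement fails in two distinct ways.

\subsection{Small Search Costs and Mixed Strategies}

\begin{proposition}[Uniform Duopoly]\label{prop:uniform}
Let $n=2$, $h=0$, and $\eta<1$, and let $F$ be uniform on $[0,1]$.
\begin{enumerate}[(i)]
\item Under Assumption~\ref{as:active}, with $\delta=1-a$,
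\[
\widehat\rho=\min\left\{(p_1-\eta)^2,\ \inf_{0<t<a-p_2}\left[\frac{q_2(\delta+t)^2}{\alpha t}-\frac{(p_2-\eta+\delta+t)t}{2}\right]\right\}.
\]
If in addition $s\geq\alpha^3(1-\eta)^4/200$, then $\widehat\rho=(p_1-\eta)^2$.
\item There is $s_0(\alpha,\eta)>0$ such that, for every $s<s_0$ and every $\rho>0$, no equilibrium in pure or mixed pricing strategies has $0<\pi_1<\pi_2$.
\end{enumerate}
\end{proposition}

For comparison, LYZ's restriction is $s>\alpha(1+\eta)^2/32$.
If $\alpha=1/2$ and $\eta=0$, search can be active for $s<1/16$.
Their result covers $s>1/64$, while part (i) gives the full reversal interval for $s\geq1/1600$.

Part (ii) shows that a positive lower bound cannot be avoided.
When search is cheap, some visitors of firm~2 already hold a product close to the best it could offer.
A small price increase then removes orders that would certainly be returned.
This deviation destroys the pricing solution before the return loss is large enough to reverse profits, and randomization does not restore the reversal.

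\subsection{Captive Consumers}

When $\alpha<1$, some consumers match only one product.
If tastes are also concentrated, firms face the conflict in \citet{varian} between exploiting captive consumers and undercutting rivals.
For this reason, the condition on $G$ cannot simply be removed from Assumption~\ref{as:lc}.

\begin{proposition}[A Log-Concave Density Is Not Enough]\label{prop:captive}
Let $n=2$, $\alpha=1/2$, and $h=\eta=0$.
Let $F$ be a normal distribution with mean one, conditioned to be positive, and choose $s$ so that $a=3$.
If the variance is small enough, Assumption~\ref{as:active} holds, but no active equilibrium with pure prices exists for any $\rho$.
\end{proposition}

\section{Conclusion}\label{sec:con}

Under log-concavity, a lower position brings fewer orders and a strictly higher margin on each of them.
The top position is therefore the first to lose its profit as return losses grow.
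This comparison holds for any number of sellers, any ranking into tiers, and any hassle cost.
It produces detrimental prominence in equilibrium unless some seller prefers to deter orders, as happens in the uniform duopoly with cheap search.

Some questions remain open.
The analysis does not cover refunds that are a fraction of the price.
It does not describe all mixed equilibria when $\rho>\widehat\rho$.
Outside the market with one prominent firm, it does not exclude equilibria in which consumers are made to inspect a more expensive tier first.

\appendix
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section{Omitted Proofs}

\subsection{Proof of Proposition \ref{prop:consumer}}
\begin{proof}
Let $U(z)$ be the continuation value on leaving the firm with fallback $z$.
It is nondecreasing and $1$-Lipschitz, because the payoff from each continuation plan is.
An unmatched product raises the fallback by at most $h$ and costs $h$, so it is not ordered.

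We prove (i) by backward induction.
The next firm, if there is one, has a cutoff of at most $w_k$.
Hence $U(z)=z$ for $z\geq w_k$.
Inspecting the present firm and then stopping yields the gain
\[
\alpha[\phi(x_k+z)-h]^+-s,
\]
which is positive exactly when $z<w_k$.
If $z\geq w_k$, stopping afterward is optimal, so this is the entire gain.
This proves (i).

The gain from ordering a matched product is $E[U(\max\{z,\varepsilon-x\})]-U(z)-h$.
If $z<w_k$, then $U(z)\leq w_k$, so the gain is at least $\phi(x+w_k)-h$.
This is positive when $x+w_k<B$, which proves (ii).

If $h=0$, net prices are nonnegative.
A consumer with fallback $z'>z$ can follow the plan that is optimal for $z$.
She gains strictly when all later products offer less than $z'$, an event of positive probability.
Thus $U$ is strictly increasing, and ordering is strictly beneficial exactly when $\bar F(x+z)>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:price}}
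\begin{proof}
We use Lemma~\ref{lem:comp}, which is proved independently in Appendix~\ref{app:aux}.

\textit{Existence.}
By Assumption~\ref{as:active}, we can choose $\bar x\in(\ux,a)$ with $m(\bar x)\lambda(\bar x)>1$.
On the polytope $P=\{\ux\leq x_1\leq\dots\leq x_K\leq\bar x\}$, define
\[
\Phi_k(\bx)=\frac1{\Lambda_k(x_k;\bx)}-m(x_k).
\]
With $W(v)=H_k(v-x_k)$, integration by parts gives
\[
\Lambda_k(x_k;\bx)=\frac{f(a)-\int_{\ux}^aWf'\,dv}{\bar F(a)+\int_{\ux}^aWf\,dv}.
\]
Along a convergent sequence of price vectors, $W$ converges almost everywhere.
Hence $\Phi$ is continuous by dominated convergence.

By \eqref{eq:avg}, $\Phi_1\geq0$ if $x_1=\ux$, and $\Phi_K<0$ if $x_K=\bar x$.
By Lemma~\ref{lem:comp}(iii), $\Phi_k\leq\Phi_{k+1}$ if $x_k=x_{k+1}$.
Thus, for each $\bx\in P$, we have $\bx+t\Phi(\bx)\in P$ for small $t>0$.
By Brouwer's theorem, some $\bx\in P$ equals the Euclidean projection of $\bx+\Phi(\bx)$ onto $P$.
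At this point, $\Phi(\bx)\cdot(\mathbf y-\bx)\leq0$ for all $\mathbf y\in P$.
Taking $\mathbf y=\bx+t\Phi(\bx)$ gives $\Phi(\bx)=0$.
If $\lambda$ is strictly increasing, the strict form of Lemma~\ref{lem:comp}(iii) excludes equal prices.

\textit{Uniqueness.}
Suppose that $\bx\neq\bx'$ are solutions.
After exchanging them if necessary, $\max_j(x_j'-x_j)>0$.
Let $k$ attain this maximum.
Lemma~\ref{lem:comp}(ii) gives $\Lambda_k(x_k';\bx')\geq\Lambda_k(x_k;\bx)$, while $m(x_k')>m(x_k)$.
This contradicts \eqref{eq:foc}.

\textit{Shape of the margin.}
Almost everywhere on $\{r_k>0\}$, we have $M_k'=r_k(1-m\Lambda_k)$.
If $x<\ux$, then $m(x)<1/\lambda(a)$, and \eqref{eq:avg} gives $m\Lambda_k<1$.
Lemma~\ref{lem:comp}(i) and \eqref{eq:foc} give $m\Lambda_k<1$ on $[\ux,x_k)$ and $m\Lambda_k>1$ above $x_k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:margin}}
\begin{proof}
Fix $k<K$.
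Equation~\eqref{eq:H} gives
\begin{equation}\label{eq:ratio}
\frac{q_{k+1}H_{k+1}(z)}{q_kH_k(z)}=\frac{G(x_k+z)}{G(x_{k+1}+z)},\qquad 0\leq z<w_{k+1}.
\end{equation}
This ratio is at most one.
It is nondecreasing in $z$ because $G$ is log-concave.
For $z\geq w_{k+1}$, we have $H_{k+1}(z)=1$ and
\[
q_kH_k(z)\geq q_kH_k(w_{k+1})
\geq\frac{\prod_{j\leq k}G(x_j+w_{k+1})^{n_j}}{G(x_k+w_{k+1})}
\geq\frac{q_{k+1}}b>q_{k+1}.
\]
In particular, $q_k>q_{k+1}$.
Integrating these comparisons against $f(x_{k+1}+z)$ and using $\bar F(a)>0$ gives
\[
q_kV_k\geq q_kM_k(x_{k+1})>q_{k+1}V_{k+1}.
\]

For the margin per order, put $\theta=r_{k+1}(x_k)/r_k(x_k)>0$.
Since $V_{k+1}\geq M_{k+1}(x_k)=\theta V_k$, it suffices to prove $\theta>1$.
If $x_k=x_{k+1}$, then \eqref{eq:ratio} gives $H_{k+1}>H_k$ on $[0,w_k)$, and the claim follows.

Now let $x_k<x_{k+1}$, and suppose that $\theta\leq1$.
The function $\Delta=H_{k+1}-\theta H_k$ is nonnegative on $[w_{k+1},\infty)$.
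By the monotonicity of \eqref{eq:ratio}, there is $z_0\in[0,w_{k+1}]$ such that $\Delta\leq0$ below $z_0$ and $\Delta\geq0$ above it.
Put $C=f(x_{k+1}+z_0)/f(x_k+z_0)$.
Log-concavity of $f$ implies
\[
\Delta(z)\,[f(x_{k+1}+z)-Cf(x_k+z)]\leq0,\qquad z\geq0.
\]
By the definition of $\theta$, $\int_0^\infty\Delta(z)f(x_k+z)\,dz=0$.
Integration therefore yields $r_{k+1}(x_{k+1})\leq\theta r_k(x_{k+1})$.
Since $x_k$ uniquely maximizes $M_k$,
\[
M_{k+1}(x_{k+1})\leq\theta M_k(x_{k+1})<\theta M_k(x_k)=M_{k+1}(x_k).
\]
This contradicts the optimality of $x_{k+1}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
\begin{proof}
\textit{Equilibrium prices.}
In an active ordered equilibrium, $x_K<a$ by Proposition~\ref{prop:consumer}.
Also $m(x_k)>0$, since otherwise the firm makes a loss and prefers to withdraw.
All matched visitors order at prices near $x_k$, so $x_k$ is a local maximizer of $M_k$.
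By \eqref{eq:avg}, the right derivative there is at least $r_k(x_k)[1-m(x_k)\lambda(a)]$.
Hence $m(x_k)\lambda(a)\geq1$.
Since $x_k<a$, Assumption~\ref{as:active} holds and $x_k\geq\ux$.
Now $[x_k,a]\subset(0,\bar v)$, so $M_k$ is differentiable at $x_k$ and \eqref{eq:foc} holds.
The prices are thus those of Proposition~\ref{prop:price}.

\textit{Global deviations.}
Fix these prices.
A deviation does not change who visits the firm.
With passive beliefs, a consumer who orders continues to follow Proposition~\ref{prop:consumer}.
Hence $S_k(x)\leq\alpha q_k$ and $D_k(x)\leq\alpha q_kr_k(x)$, and equality in the first implies equality in the second.
If $S_k(x)=\alpha q_k$, the deviation earns $\alpha q_k[M_k(x)-\rho]\leq\pi_k$.
If $S_k(x)<\alpha q_k$, it is unprofitable exactly when $\rho$ is at most the ratio in \eqref{eq:rhohat}.
The prices therefore form an equilibrium if and only if $\rho\leq\widehat\rho$.

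Withdrawal gives $\widehat\rho\leq V_1$.
Any other deviation in \eqref{eq:rhohat} requires $B<\infty$ and $x\geq x_k+B-a$.
Its ratio is then at least $V_k-M_k(x_k+B-a)>0$.
Thus $\widehat\rho>0$.

\textit{One prominent firm.}
Suppose that an active equilibrium has $x_1>x_2$.
Proposition~\ref{prop:consumer} still applies to tier~2, so \eqref{eq:H} remains valid for $H_2$, and $H_1(z)=\tG(x_2+z)^{n-1}$ does not depend on $x_1$.
As above, $x_2\in[\ux,a)$ and tier~2 satisfies \eqref{eq:foc}.
Let $\bx'=(x_2,x_2)$.
For $x>x_2$ with $r_1(x)>0$, parts (i), (iii), and (ii) of Lemma~\ref{lem:comp} give, in turn,
\[
\Lambda_1(x;\bx')\geq\Lambda_1(x_2;\bx')\geq\Lambda_2(x_2;\bx')\geq\Lambda_2(x_2;\bx)=\frac1{m(x_2)}.
\]
Hence $M_1(x_1)<M_1(x_2)$.
All consumers reach firm~1 with the same fallback, so all matched consumers order at $x_1$.
They also order at the lower price $x_2$.
Firm~1 therefore gains by charging $x_2$, a contradiction.

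\textit{Profits.}
By \eqref{eq:profit}, $\pi_j-\pi_k=\alpha(q_j-q_k)(\rho^\dagger_{jk}-\rho)$.
Proposition~\ref{prop:margin} gives $q_j>q_k$, $\rho^\dagger_{jk}>0$, and
\[
V_j-\rho^\dagger_{jk}=\frac{q_k(V_k-V_j)}{q_j-q_k}>0.
\]
This proves (ii) and shows that $\rho^\dagger<V_1$.
All profits are positive when $\rho<V_1$, so (iii) follows.
\end{proof}

\subsection{Proof of Corollary \ref{cor:exp}}
\begin{proof}
With one prominent firm, $q_1=1$.
The difference $H_1-q_2H_2$ is nonnegative below $w_2$ by \eqref{eq:ratio}, and it equals $1-q_2$ from $w_2$ onward.
Therefore
\[
V_1-q_2V_2\geq M_1(x_2)-q_2M_2(x_2)\geq(1-q_2)m(x_2)\bar F(a).
\]
Since $m(x_2)\geq1/\lambda(a)$, the bound follows from \eqref{eq:bounds}.

With exponential tastes, $\lambda$ is constant, and \eqref{eq:foc} gives $m(x_k)=1/\lambda$ in every tier.
By \eqref{eq:ratio}, the functions $q_kH_k$ coincide below the common cutoff.
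Thus $q_jV_j-q_kV_k=(q_j-q_k)\bar F(a)/\lambda$, and $\bar F(a)/\lambda=\phi(a)=h+s/\alpha$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:uniform}}
\begin{proof}
\textit{Payoffs.}
Write $y=1-p$ and $\bar y=1-\eta$.
Let $Y_i\in(0,\bar y)$ be firm $i$'s possibly random choice of $y$.
If firm~2 is visited at all, it is visited exactly when $z<w$, where $w>0$ solves
\begin{equation}\label{eq:w}
\alpha E[((Y_2-w)^+)^2]=2s.
\end{equation}
The function $A_i(z)=1-\alpha E[(Y_i-z)^+]$ is positive, nondecreasing, and concave on $[0,\infty)$.
Put $q=A_1(w)$.
A matched visitor orders if and only if $z<y$.
Profits divided by $\alpha$ are therefore
\begin{align*}
u_1(y)&=(\bar y-y)\Big[\int_0^{\min\{y,w\}}A_2\,dz+(y-w)^+\Big]-\rho,\\
u_2(y)&=(\bar y-y)\Big[\int_0^{\min\{y,w\}}A_1\,dz+q(y-w)^+\Big]-\rho A_1(\min\{y,w\}).
\end{align*}
Let $d_1=\int_0^w(1-A_2)\,dz$ and $d_2=\int_0^w(1-A_1/q)\,dz$.
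For $y\geq w$,
\begin{equation}\label{eq:quad}
u_1(y)=(\bar y-y)(y-d_1)-\rho,\qquad u_2(y)=q[(\bar y-y)(y-d_2)-\rho].
\end{equation}
These quadratics peak at $y_i=(\bar y+d_i)/2$, with markups $m_i=\bar y-y_i=y_i-d_i>0$.
Set $\delta=y_2-w$ and $\mu=m_2-m_1$.

Suppose for the moment that $Y_1=y_1>y_2>w$.
Then $A_1(z)=q-\alpha(w-z)$ on $[0,w]$, so
\begin{equation}\label{eq:pure}
1-q=\alpha(\delta+\mu),\qquad d_2=\frac{\alpha w^2}{2q}.
\end{equation}
For $0<t<w$, direct integration gives
\begin{equation}\label{eq:gain}
u_2(w-t)-u_2(y_2)=\alpha\rho t-q(\delta+t)^2+\frac\alpha2(m_2+\delta+t)t^2.
\end{equation}

\textit{Part (i).}
At the pricing solution, $Y_i=y_i$, $y_1>y_2>w$, $\delta=1-a$, and $V_i=m_i^2$.
Firm~1 receives either all matched orders or none.
Hence \eqref{eq:gain} and $V_1<V_2$ give the formula for $\widehat\rho$.

The bound on $s$ is equivalent to $\delta\geq\alpha\bar y^2/10$.
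If $\delta\geq1/4$, Proposition~\ref{prop:suff}(ii) applies, so let $\delta<1/4$.
Since $d_1=\alpha(w^2/2+\delta w)$, we have $2\mu=d_1-d_2\leq\alpha\delta w$.
Thus $q>1-3\delta/2>5/8$.
Because $m_2+\delta+t\leq1$, the bracket in the formula for $\widehat\rho$ is at least
\[
\frac1\alpha\left[\frac{q(\delta+t)^2}t-\frac t2\right]\geq\frac{2\delta}\alpha\left[q+\sqrt{q(q-1/2)}\right].
\]
If $\delta\geq1/7$, the last bracket exceeds $7/8$, so this bound exceeds $1/4$.
If $\delta<1/7$, then $q>11/14$ and the last bracket exceeds $5/4$, so the bound exceeds $5\delta/(2\alpha)\geq\bar y^2/4$.
In both cases it exceeds $m_1^2$.

\textit{Part (ii).}
Suppose that an equilibrium has $0<\pi_1<\pi_2$.
Positive profits imply that $Y_i\in(0,\bar y)$ almost surely and that firm~2 is visited.
By \eqref{eq:w}, $\theta\equiv\Pr(Y_2>w)>0$.
On this event, \eqref{eq:quad} forces $Y_2=y_2$.
Hence
\[
\delta>0,\qquad \alpha\theta\delta^2=2s,\qquad \pi_2=\alpha q(m_2^2-\rho).
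\]
The first quadratic in \eqref{eq:quad} is a lower bound for $u_1$ on all of $(0,\bar y)$, so $\pi_1\geq\alpha(m_1^2-\rho)$.
It follows that $\mu>0$.

We next show that firm~1 does not randomize.
The left derivative of $u_1$ at $w$ is
\[
2(\delta+\mu)-(\bar y-w)\alpha\theta\delta>0.
\]
On $(0,w]$, the function $u_1+\rho$ is log-concave, because $A_2$ and hence its integral are log-concave.
Thus $u_1$ is strictly increasing there, and $Y_1=y_1$.
Equations \eqref{eq:pure} and \eqref{eq:gain} now apply.
Since $d_1\leq\alpha(w^2/2+\theta\delta w)$,
\begin{equation}\label{eq:mu}
0<2\mu=d_1-d_2\leq\alpha\theta\delta w-(1-q)d_2.
\end{equation}

Substituting $\theta\leq1$ and $\alpha\delta=1-q-\alpha\mu$ gives $(2+\alpha w)\mu\leq(1-q)(w-d_2)\leq(1-q)m_2$.
Therefore
\begin{equation}\label{eq:gap}
\begin{aligned}
0>\frac{\pi_1-\pi_2}\alpha&=(1-q)(m_2^2-\rho)-\mu(m_1+m_2)\\
&\geq(1-q)\left[\frac{\alpha w}{2+\alpha w}m_2^2-\rho\right].
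\end{aligned}
\end{equation}

Both $m_2$ and $w$ are bounded away from zero.
Since $q-\alpha w=A_1(0)>0$, we have $d_2\leq w/2$.
Thus $m_2\geq y_2/2$, which gives $m_2\geq\bar y/3$.
If $\theta=1$, then $w\geq\bar y/2-\sqrt{2s/\alpha}$.
If $\theta<1$, some $y\leq w$ is optimal for firm~2, and
\[
0<q(m_2^2-\rho)=u_2(y)\leq A_1(y)(\bar yw-\rho)\leq q(\bar yw-\rho).
\]
In either case, $w\geq\bar y/9$ for small $s$.
Hence \eqref{eq:gap} implies $\rho>\alpha\bar y^3/243$.

On the other hand, \eqref{eq:pure} and \eqref{eq:mu} give $\theta>\alpha w/2$, so $\delta^2<36s/(\alpha^2\bar y)$.
For small $s$ we may therefore take $t=\delta<w$ in \eqref{eq:gain}.
Optimality of $y_2$ then requires
\[
\rho\leq\frac{4\delta}\alpha<\frac{24}{\alpha^2}\sqrt{\frac s{\bar y}}.
\]
The two bounds on $\rho$ are incompatible when $s$ is below a positive number that depends only on $\alpha$ and $\eta$.
\end{proof}

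\subsection{Proof of Proposition \ref{prop:captive}}
\begin{proof}
As the variance tends to zero, $\lambda(3)\to\infty$, so Assumption~\ref{as:active} holds.
Suppose that active equilibria exist along a sequence of variances tending to zero.
Matched visitors order at every finite price, so $p_i$ maximizes $p\,r_i(p)$.
At least half of each firm's visitors have no match at the other firm, so $\bar F/2\leq r_i\leq\bar F$.
Along a subsequence, therefore, $p_i\to p_i^0\in[1/2,1]$.
Since $w_2=3-p_2$, it follows that $q_2\to1$.

For $j\neq i$ and fixed $p<p_j^0$, we have $r_i(p)\to1$.
Hence $\liminf p_ir_i(p_i)\geq p_j^0$ for both firms.
This forces $p_1^0=p_2^0$ and $r_i(p_i)\to1$.
Total retained demand $[r_1(p_1)+q_2r_2(p_2)]/2$ then tends to one, although only $3/4$ of consumers have a match.
\end{proof}

\section{Auxiliary Lemmas}\label{app:aux}

Assumptions~\ref{as:lc} and~\ref{as:active} hold throughout this appendix.

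\subsection{Comparing Demand Sensitivities}

For a distribution function $W$ supported in $[\ux,\infty)$ with $\int\bar F\,dW>0$, write
\[
\Lambda[W]\equiv\frac{\int f\,dW}{\int\bar F\,dW}.
\]

\begin{lemma}[Sensitivity Comparison]\label{lem:key}
Let $W$ and $\widehat W=RW$ be two such distribution functions.
Suppose that, for some $v_0\geq\ux$, $R=0$ below $v_0$ and
\[
R(v)=L(v)\prod_jR_j(v)^{\tau_j},\qquad R_j(v)=\frac{\tG(v+\mu_j-t_j)}{\tG(v+\mu_j)},\qquad v\geq v_0.
\]
Here the product is finite, $L$ is positive, bounded, and nondecreasing, $\tau_j,\mu_j,t_j\geq0$, and $v_0+\mu_j-t_j\geq\ux$.
Then $\Lambda[\widehat W]\geq\Lambda[W]$.
\end{lemma}

\begin{proof}
Each $R_j$ has at most one downward jump.
We show that its later increase compensates for that jump.

\textit{Step 1: Reduction to one factor.}
Put $\kappa=\Lambda[W]>0$, $\psi=f-\kappa\bar F$, and $\ell=-f'/f$.
The function $\ell$ is nondecreasing.
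Also $\ell\leq\lambda$, because $\lambda'=\lambda(\lambda-\ell)\geq0$.
Let $\omega$ be the signed measure with density $(\ell-\kappa)f$ on $(0,\bar v)$ and, if $\bar v<\infty$, an atom $f(\bar v)$ at $\bar v$.
Then $\omega([v,\infty))=\psi(v)$ for $v>0$.
Define $d\nu=W\,d\omega$.
By Fubini's theorem,
\[
\int d\nu=\int\psi\,dW=0,\qquad \int R\,d\nu=\int\psi\,d\widehat W.
\]
We must show that the second integral is nonnegative.
This is immediate if $\nu=0$, so assume otherwise.

Let $v^*=\inf\{v\in(0,\bar v):\ell(v)>\kappa\}$, with $v^*=\bar v$ if the set is empty.
The measure $\nu$ is nonpositive below $v^*$ and nonnegative from $v^*$ onward.
Its positive and negative parts have the same mass $\nu_0>0$.
Let $Y\geq v^*$ have distribution $\nu^+/\nu_0$.
It suffices to prove $E[R(Y)]\geq R(v)$ for all $v<v^*$.
This is trivial for $v<v_0$.
By Jensen's inequality and the monotonicity of $L$, it remains to prove, for each $j$,
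\begin{equation}\label{eq:target}
E[\log R_j(Y)]\geq\log R_j(v),\qquad v_0\leq v<v^*.
\end{equation}

\textit{Step 2: The tail of $Y$.}
Let $N(y)=\Pr(Y\geq y)$.
It equals one for $y\leq v^*$ and is locally absolutely continuous on $(0,\bar v)$.
For $v^*<y<\bar v$, monotonicity of $W$ and $\lambda\geq\ell>\kappa$ give
\[
\nu_0N\geq W\psi=Wf\left(1-\frac\kappa\lambda\right)\geq\frac{Wf(\ell-\kappa)}\ell=-\frac{\nu_0N'}\ell
\]
almost everywhere.
Thus $-N'\leq\ell^+N$ almost everywhere on $(0,\bar v)$.
Define
\[
T(u)=\exp\left(-\int_a^{a+u}\ell^+\right)\quad\text{for }0\leq u<\bar v-a,
\]
and $T(u)=0$ for $u\geq\bar v-a$.
Since $\ell^+$ is nondecreasing,
\begin{equation}\label{eq:tail}
N(y+u)\geq N(y)T(u)\quad\text{for }0<y\leq a,
\qquad T(t+u)\leq T(t)T(u).
\end{equation}
The function $T$ is integrable, because either $\bar v<\infty$ or $\ell$ is eventually positive.

Write $g=\alpha f$ and $\gamma=g(a)/b$.
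On $(a,\bar v)$, the derivative of $-\log(g/G)$ is $\ell+g/G$.
This is at least $\ell$, and it is nonnegative because $G$ is log-concave.
Hence it is at least $\ell^+$, so $\gamma T(u)\geq(g/G)(a+u)$ almost everywhere.
Integration gives $\gamma\int_0^\infty T\geq\log(1/b)$.
The second inequality in \eqref{eq:tail} gives $\int_t^\infty T\leq T(t)\int_0^\infty T$.
Together these imply
\begin{equation}\label{eq:T}
\gamma\int_0^tT(u)\,du\geq[1-T(t)]\log(1/b),\qquad t\geq0.
\end{equation}

\textit{Step 3: Compensating for the jump.}
If $t_j=0$, then $R_j=1$, so let $t=t_j>0$ and $y_0=a-\mu_j\leq a$.
We have
\[
E[\log R_j(Y)]-\log R_j(v)=\int_{(v,\infty)}N\,d\log R_j.
\]
By log-concavity of $G$, $\log R_j$ is nondecreasing apart from a drop of $\log(1/b)$ at $y_0$.
If $y_0\leq v$, the integral is therefore nonnegative.
If $y_0>v$, the slope of $\log R_j$ on $(y_0,y_0+t)$ is $(g/G)(y+\mu_j-t)\geq\gamma$.
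At $y_0+t$, it jumps up by $\log(1/b)$.
By \eqref{eq:tail}, the integral is at least
\[
N(y_0)\left[-\log(1/b)+\gamma\int_0^tT(u)\,du+T(t)\log(1/b)\right].
\]
This is nonnegative by \eqref{eq:T}, which proves \eqref{eq:target}.
\end{proof}

\subsection{Consequences for Pricing}

\begin{lemma}[Price Comparisons]\label{lem:comp}
Let $\bx$ and $\bx'$ be ordered vectors in $[\ux,a)^K$.
\begin{enumerate}[(i)]
\item If $\ux\leq x\leq x_k$, $x'>x$, and $r_k(x')>0$, then $\Lambda_k(x';\bx)\geq\Lambda_k(x;\bx)$.
\item If $x_k'-x_k\geq\max\{0,x_j'-x_j\}$ for all $j$, then $\Lambda_k(x_k';\bx')\geq\Lambda_k(x_k;\bx)$.
For $k=K$, the other coordinates of $\bx$ may be any numbers in $[\ux,\infty)$.
\item If $x_k=x_{k+1}$, then $\Lambda_k(x_k;\bx)\geq\Lambda_{k+1}(x_k;\bx)$.
The inequality is strict if $\lambda$ is strictly increasing on $(0,\bar v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:key} to $W(v)=H_k(v-x)$ and $\widehat W(v)=H_k(v-x')$, with $v_0=x'$.
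The first product in \eqref{eq:H} is log-concave in $z\geq0$, so its contribution to $\widehat W/W$ is nondecreasing.
The second product contributes factors $R_j$ with $\mu_j=x_j-x\geq0$ and $t_j=x'-x$.
Here $v_0+\mu_j-t_j=x_j\geq\ux$.

For (ii), take $W(v)=H_k(v-x_k)$ under $\bx$ and $\widehat W(v)=H_k(v-x_k')$ under $\bx'$, with $v_0=x_k'$.
Put
\[
\mu_j=x_j-x_k,\qquad t_j=(x_k'-x_k)-(x_j'-x_j)\geq0,
\]
so that $v_0+\mu_j-t_j=x_j'\geq\ux$.
Up to a constant, the first product in \eqref{eq:H} contributes powers of
\[
\frac{G(\min\{v,a\}+\mu_j-t_j)}{G(\min\{v,a\}+\mu_j)}.
\]
These are nondecreasing for either sign of $\mu_j$.
The second product contributes factors $R_j$ with $j\geq k$, for which $\mu_j\geq0$.
Lemma~\ref{lem:key} applies.
If $k=K$, the ordering of $\bx$ is not used.

For (iii), let $W_i(v)=H_i(v-x_k)$ and $\theta=q_{k+1}/q_k$.
At equal prices, $\theta=b^{\,n_k-\xi_k+\xi_{k+1}}\in(0,1)$.
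By \eqref{eq:H}, $W_k$ is a mixture of $W_{k+1}$, with weight $\theta$, and a point mass at $a$.
Thus $\Lambda[W_k]$ is an average of $\Lambda[W_{k+1}]$ and $\lambda(a)$ with positive weights.
The claim follows from \eqref{eq:avg}.
If $\lambda$ is strictly increasing, then $\Lambda[W_{k+1}]<\lambda(a)$, because $W_{k+1}$ has an atom at $x_k<a$.
\end{proof}

\section{Sufficient Conditions for Full-Game Equilibrium}

\subsection{Proof of Proposition \ref{prop:suff}}
\begin{proof}
It suffices to show that every deviation with $0<S_k(x)<\alpha q_k$ satisfies
\begin{equation}\label{eq:perorder}
m(x)\frac{D_k(x)}{S_k(x)}\leq V_k.
\end{equation}
Every ratio in \eqref{eq:rhohat} is then at least $V_k\geq V_1$.
Such a deviation has $x\geq x_k+B-a$.
We also use $V_k\geq\bar F(a)/\lambda(a)\geq h+s/\alpha$, which follows from $r_k(x_k)\geq\bar F(a)$ and \eqref{eq:bounds}.

\textit{Case (i).}
Write $x=\eta+t$.
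Since $x_k>\eta$, we have $t\geq B-a$.
An order is kept with probability at most $\bar F(x)$.
The left side of \eqref{eq:perorder} is therefore at most
\[
(t+h)\bar F(\eta+t)\leq\frac s\alpha+h\leq V_k.
\]
If $\bar v=\infty$, then $B-a\to\infty$ as $h\to0$, and $t\bar F(t)\to0$ as $t\to\infty$.
This gives $\bar h$.

\textit{Case (ii).}
Put $\delta=\bar v-a$ and $y=\bar v-x\in(0,w_k]$.
Fix the firm's position within its tier.
Let $A(z)$ be the product of $G(x_j+z)$ over earlier firms, and let $C(z)$ be the product of $\tG(x_j+z)$ over later firms.
By Proposition~\ref{prop:consumer}(iii), orders and retained demand at this position are
\[
S=\alpha A(y),\qquad D=\alpha\int_0^yA(z)C(z)f(\bar v-y+z)\,dz.
\]
Hence
\[
\frac DS=\int_0^y\frac{A(y-u)}{A(y)}\,C(y-u)f(\bar v-u)\,du.
\]
This is nondecreasing in $y$, because $A$ is log-concave and $C$ is nondecreasing.
On $[0,w_k)$, the product $AC$ does not depend on the position within the tier, so neither does $D$.
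Averaging $S/D$ over positions shows that $D_k/S_k$ is also nondecreasing in $y$.
Its value at $y=w_k$ gives
\begin{equation}\label{eq:ret}
\frac{D_k(x)}{S_k(x)}\leq r_k(x_k+\delta).
\end{equation}
Write $m_k=m(x_k)$.
By Lemma~\ref{lem:comp}(i), $\Lambda_k\geq1/m_k$ above $x_k$.
Using $e^{-u}\leq1/(eu)$, we obtain
\[
r_k(x_k+\delta)\leq r_k(x_k)e^{-\delta/m_k}\leq\frac{V_k}{e\delta}.
\]
Since $m(x)\leq\bar v-\eta\leq e\delta$, inequality \eqref{eq:perorder} follows.
With uniform tastes, $r_k$ has slope $-1$ on $[x_k,x_k+\delta]$, and \eqref{eq:foc} gives $r_k(x_k)=m_k$.
Thus $r_k(x_k+\delta)=m_k-\delta\leq m_k^2/(4\delta)=V_k/(4\delta)$, and $1-\eta\leq4\delta$ suffices.

\textit{Case (iii).}
The prominent firm receives either all matched orders or none, so only tier~2 needs checking.
Its product has surplus at most $w_2$ at the price $x_2+\delta$.
By \eqref{eq:ret},
\[
\frac{D_2(x)}{S_2(x)}\leq\lim_{z\uparrow w_2}H_2(z)=\frac{b^{n-2}}{b^{\xi_2}}\leq(n-1)b^{n-2}.
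\]
The left side of \eqref{eq:perorder} is therefore at most $s/\alpha\leq V_2$.

\textit{Case (iv).}
When $h=0$, ordering is always weakly optimal, and the change of rule leaves search and retention unaffected.
Only withdrawal then reduces orders, so $\widehat\rho=\min_kV_k=V_1$.
\end{proof}

\end{document}
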